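\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\opt}{\textsc{Opt}}

\title{Online Packet Routing on the Line:\\ Logarithmic Competitiveness without Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online packet routing on a directed line of $n$ nodes with buffers of size $B$ and links of capacity $c$. Packets with arbitrary sources and destinations are injected over time, and the goal is to deliver as many as possible. Centralized $O(\log n)$-competitive algorithms are known, while the best published bound for a distributed algorithm is $\tilde O(\sqrt n)$. Even and Medina asked whether a distributed algorithm can achieve a logarithmic ratio. We answer this question in the affirmative for all $B,c\ge 1$. Our $O(\log n)$-competitive algorithm uses no control messages: a node knows its position, the current step, and the packets it has seen. The algorithm is deterministic for $B\ge2$ and needs at most one shared random bit for $B=1$. It can also commit early. For $B\ge \max\{3,c\}$, it guarantees the delivery of every packet that has covered more than a $\delta$-fraction of its route, at a competitive ratio of $O(\log n/\sqrt\delta)$. Our approach carries the blocking and threshold techniques for online scheduling with commitment over to networks.
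\end{abstract}

\section{Introduction}

A directed line consists of nodes $0,\dots,n-1$, where $n\ge2$, and a link from every node $x<n-1$ to $x+1$. Packets are injected online. A packet $p$ is given by its \emph{source} $a_p$, its \emph{destination} $b_p>a_p$, and the step in which it is injected. Its \emph{length} is $\ell_p=b_p-a_p$. In every step, node $x$ holds the packets that it stored in the previous step, those that $x-1$ forwarded in the previous step, and those just injected at $x$. Packets with destination $x$ are \emph{delivered}. Of the others, $x$ forwards at most $c$, stores at most $B$, and drops the rest. The \emph{throughput} is the number of delivered packets.

This is the competitive network throughput model of Aiello, Kushilevitz, Ostrovsky, and Ros\'en~\cite{AKOR}, in the form used in~\cite{EM,EMP}. Let $\opt$ be the set of packets delivered by an optimal offline schedule. An algorithm is $\rho$-\emph{competitive} if its (expected) throughput is at least $|\opt|/\rho$ on every finite input that is fixed in advance.

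The known polylogarithmic guarantees for arbitrary destinations rely on a \emph{centralized} controller, which learns of every injection at once and steers all nodes without delay. A router has no such view. Even and Medina~\cite[Section~8]{EM} list two basic open problems for the line, one of which is to achieve a logarithmic competitive ratio with a \emph{distributed} algorithm. Even, Medina, and Patt-Shamir~\cite{EMP} again ask what can be done without a coordinator.

In this paper, we solve this problem under the following two restrictions.
\begin{enumerate}
\item[(i)] \emph{Silence.} The decisions of node $x$ in step $t$ depend only on $x$, $t$, the fixed parameters, and the packets that $x$ has seen. Nodes send no control messages and write nothing into packets. In particular, no node learns anything about the nodes to its right.
\item[(ii)] \emph{$\delta$-commitment.} For a given $\delta\in(0,1]$, no packet $p$ is dropped at distance more than $\delta\ell_p$ from its source. For $\delta=1$, this is no restriction.
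\end{enumerate}
We do assume that nodes know their index and the number of the current step of the synchronous network.

\subsection{Related work}

\paragraph{Offline routing.} Even, Medina, and Ros\'en~\cite{EMR} give a constant-factor approximation for the line. R\"acke and Ros\'en~\cite{RR} study packets with deadlines.

\paragraph{Centralized online routing.} For $B\ge2$ and $c=1$, Angelov, Khanna, and Kunal~\cite{AKK} and Azar and Zachut~\cite{AZ} give randomized algorithms with ratios $O(\log^3n)$ and $O(\log^2n)$, respectively. Their node model differs slightly from ours, which matters mostly for $B=1$; see~\cite{EM}. Azar and Zachut also achieve $O(\log n)$ for a single destination. Even and Medina~\cite{EM} obtain a randomized $O(\log n)$-competitive algorithm for a wide range of $B$ and $c$. Deterministically, $O(\log n)$ is known if $5\le B,c=O(\log n)$~\cite{EMP}, and if $B,c\ge\log n$ and $B/c=n^{O(1)}$~\cite{EM}. The algorithms of~\cite{EM,EMP} use online path packing in the space-time graph, which evaluates the load along entire routes.

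\paragraph{Distributed online routing.} Greedy forwarding has competitive ratio $\Omega(\sqrt n)$~\cite{AKOR}; see~\cite{RS} for a refined analysis. The nearest-to-go policy is $\tilde O(\sqrt n)$-competitive for $B\ge2$, and the same bound can be achieved with shared randomness for $B=1$~\cite{AKK}. To our knowledge, these are the best published bounds for distributed algorithms with arbitrary destinations.

\paragraph{Forwarding without losses.} Another line of research bounds the injection rate and minimizes the buffer size needed to avoid all drops. For a single destination, local rules need only logarithmic buffers~\cite{DLNO,PR,Ros}. For many destinations, Miller, Patt-Shamir, and Rosenbaum~\cite{MPR} give a centralized algorithm that partitions the line hierarchically and lets the levels take turns on the links.

\paragraph{Scheduling with commitment.} Chen et al.~\cite{CEMSS} study throughput maximization for schedulers that must guarantee the completion of a job some time before its deadline. Restriction~(ii) is modeled on their notion of $\delta$-commitment. Eberle, Megow, and Schewior~\cite{EMS} obtain optimal bounds, up to constants, for commitment upon admission. Their \emph{blocking algorithm} favors short jobs and, after committing to a job, shuts out jobs of similar size for a while. This preserves slack for other sizes. In their analysis, rejected jobs lie above a size threshold, and the jobs of an optimal schedule are passed on to later intervals until no interval holds more than its target number.

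\subsection{Our results and techniques}

We first give an algorithm that satisfies both restrictions.

\begin{theorem}\label{thm:main}
Let $B\ge3$, $c\ge1$, and $\delta\in(0,1]$. There is a deterministic silent algorithm with $\delta$-commitment for packet routing on the line whose competitive ratio is $O\big((1+\frac cB)\frac{\log n}{\sqrt\delta}\big)$.
\end{theorem}

For constant $\delta$ and $c\le B$, the ratio is $O(\log n)$. At the other extreme, $\delta=1/n$, we recover a bound of the order known for nearest-to-go, now without ever dropping a packet in transit.

\begin{corollary}
For $B\ge\max\{3,c\}$, there is a deterministic silent $O(\sqrt n\log n)$-competitive algorithm that delivers every packet that leaves its source.
\end{corollary}

Without the commitment requirement, we can remove all conditions on $B$ and $c$. This answers the question of Even and Medina.

\begin{theorem}\label{thm:all}
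For all $B,c\ge1$, there is a silent $O(\log n)$-competitive algorithm for packet routing on the line. It is deterministic if $B\ge2$. For $B=1$, it uses at most one random bit, which is shared by all nodes.
\end{theorem}

The bound improves exponentially on $\tilde O(\sqrt n)$ and matches the best published centralized ratio. For $c=1$, we are not aware of an earlier deterministic $O(\log n)$ bound for arbitrary destinations, even a centralized one.

The difficulty is that a node must spend link capacity on a packet without knowing what awaits it downstream. We adopt the principle of~\cite{EMS} that a commitment should block only requests of similar size. The algorithm pursues three goals:
\begin{enumerate}
\item before committing to a packet, compare it with the packets injected in a neighborhood whose size is proportional to its length, and keep the short ones;
\item let each such neighborhood use only a small share of the links, and block it for the rest of the time; and
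\item never stop a committed packet, and let it block only packets whose length is within a factor of two of its own.
\end{enumerate}
The comparisons take place at \emph{stations} of geometrically growing size. Since nodes cannot announce blocking periods, those in the second goal follow a fixed calendar. Those in the third goal are created by the passing packets themselves.

The analysis adapts the threshold charging of~\cite{EMS}. A station that overflows defines a threshold on packet lengths. We pass the packets of $\opt$ from smaller to larger stations and show that a single target number $O(\log n/\sqrt\delta)$ suffices throughout. Hence, the losses at the logarithmically many scales neither multiply nor add up.

We also use several standard tools: diagonal coordinates and tilings of the space-time graph~\cite{RR,KT,EM}, length classes~\cite{ABFR}, time-sharing among the levels of a hierarchy~\cite{MPR}, and systolic priority queues~\cite{Lei}. The proofs below are self-contained.

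\subsection*{Outline of the paper}
Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:feas} shows that it is feasible and keeps its commitments, and Section~\ref{sec:comp} shows that it commits to enough packets. Section~\ref{sec:all} treats wide links and small buffers.

\section{The station algorithm}\label{sec:alg}

We say that node $x$ in step $t$ is on \emph{diagonal} $y=t-x\in\mathbb Z$. A forwarded packet stays on its diagonal, and a stored packet moves to the next one. All intervals below are intervals of integers.

The algorithm has integer parameters $1\le\gamma\le\beta$. It stores at most $3\beta$ packets per node and forwards at most $\gamma$ packets per link and step. For Theorem~\ref{thm:main}, we choose $\beta=\lfloor B/3\rfloor$ and $\gamma=\min\{c,\beta\}$. Let $L=\lceil\log_2n\rceil$ and $\theta=\lceil\beta/(\gamma\sqrt\delta)\rceil$, so that
\begin{equation}\label{eq:theta}
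\beta/\sqrt\delta\ \le\ \gamma\theta\ \le\ 2\beta/\sqrt\delta .
\end{equation}
Let $w_0=\mu_0=1$, and let $w_i=2^iL$ and $\mu_i=2^{i-1}$ for $i\ge1$. For $i\ge0$, we set
\[
q_i=\beta\mu_i,\qquad h_i=13L\theta\mu_i,\qquad F_i=\gamma\theta\mu_i .
\]
Observe that $w_i\le2L\mu_i$, $w_{i+1}\le4L\mu_i$, and $F_i\ge q_i$.

\paragraph{Classes and levels.} The \emph{class} of packet $p$ is $s(p)=\lfloor\log_2\ell_p\rfloor\in[0,L)$. The \emph{level} $\lambda(s)$ of class $s$ is the largest $i\ge1$ with $3w_i\le\delta2^s$, or $0$ if there is no such $i$. A packet has the level of its class. The function $\lambda$ is non-decreasing, takes values in $[0,L)$, and satisfies
\begin{equation}\label{eq:level}
2^s<3w_{\lambda(s)+1}/\delta .
\end{equation}

\paragraph{Stations.} For $0\le i<L$ and $k\ge0$, there is a \emph{station} $(i,k)$ of level $i$. It is responsible for the packets with source in its \emph{cell} $[kw_i,(k+1)w_i)$. If $i<L-1$, its \emph{parent} is the station of level $i+1$ whose cell contains this cell. A station stores packets in its \emph{depot}, which contains two \emph{banks}, numbered $0$ and $1$, of $q_i$ slots each.
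\begin{itemize}
\item The depot of $(0,k)$ is node $k$. Each of its banks consists of $\beta$ slots of this node.
\item For $i\ge1$, the depot of $(i,k)$ is $[(k+2)w_i,(k+3)w_i)$. Bank $e$ consists of $\beta$ slots at each of the $\mu_i$ nodes of the depot that are congruent to $2i-2+e$ modulo $2L$.
\end{itemize}
Depots may extend beyond the end of the line, but such depots will never be used.

\emph{Period} $j\in\mathbb Z$ of level $i$ consists of the diagonals $[jh_i,(j+1)h_i)$. During this period, bank $j\bmod2$ of every station of level $i$ is \emph{open}, and the other bank is \emph{closed}. A bank collects packets while it is open and releases them in the following period.

\paragraph{Sharing the links.} Every class $s$ has an \emph{express color}. Station $(i,k)$ has the \emph{transfer color} $(i,\,k\bmod 3w_{i+1}/w_i)$ and the \emph{range} $[kw_i,kw_i+3w_{i+1})$. There are $6L$ transfer colors for level $0$ and six for each other level. We add unused colors to obtain $13L$ colors in total and assign them cyclically to the diagonals. Thus, a period of level $i$ contains exactly $\theta\mu_i$ diagonals of each color.

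\paragraph{Admitting packets.} A packet of level $i$ visits the stations of levels $0,\dots,i$ that are responsible for it, unless it is dropped first. It moves from one to the next on transfer diagonals. At the last station, it waits for an express diagonal of its class with room on the link. When it boards this diagonal, the algorithm \emph{commits} to it. Figure~\ref{fig:alg} gives the rules, all of which are silent.

\begin{figure}[ht]
\caption{The station algorithm at node $x$ on diagonal $y$. Ties are broken arbitrarily.}\label{fig:alg}
\begin{enumerate}
\item Deliver the packets with destination $x$. Call the other packets received from $x-1$ \emph{arriving}.
\item Among the packets just injected at $x$ and those in the open bank of $(0,x)$, keep up to $\beta$ of smallest class in this bank. Drop the rest.
\item If $y$ has the express color of class $s$, forward all arriving packets. Then commit to and forward packets of class $s$ that $x$ holds in a closed bank of level $\lambda(s)$, until the link carries $\gamma$ packets or none is left.
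\item If $x$ lies in the range of a station $S=(i,k)$ whose transfer color is that of $y$:
\begin{enumerate}
\item If $x$ belongs to the closed bank of $S$, forward all arriving packets. Then forward packets of level greater than $i$ that $x$ holds in this bank, until the link carries $\gamma$ packets or none is left.
\item If $x$ belongs to the open bank of the parent of $S$, keep up to $\beta$ packets of smallest class among the arriving packets and those that $x$ holds in this bank. Forward the rest, or drop them if $x$ is the last node of the bank.
\item Otherwise, forward all arriving packets.
\end{enumerate}
\item For every level $i$ for which $y$ is the last diagonal of a period, drop the packets that $x$ still holds in a closed bank of level $i$.
\end{enumerate}
Here, ``keep up to $\beta$'' means that all packets are kept if there are at most $\beta$, and exactly $\beta$ otherwise.
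\end{figure}

\subsection*{Roadmap for the analysis}
The analysis has two parts. The first concerns only the geometry of the stations and shows that all commitments are honored. For the second, we isolate three properties of the selections made at the stations. We bound $|\opt|$ for every algorithm with these properties, which lets us reuse the bound in Section~\ref{sec:all}.

\section{Delivering all committed packets}\label{sec:feas}

\begin{theorem}\label{thm:feas}
The station algorithm stores at most $3\beta$ packets per node and forwards at most $\gamma$ packets per link and step. It delivers every committed packet and satisfies $\delta$-commitment.
\end{theorem}

We begin with the layout of the stations.

\begin{lemma}\label{lem:geo}
Let $S=(i,k)$ be a station.
\begin{enumerate}
\item[(a)] If $S$ has a parent, then the depot of $S$ lies to the left of the parent's depot, and both lie in the range of $S$.
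\item[(b)] Distinct stations of the same transfer color have disjoint ranges.
\item[(c)] If $\lambda(s)\ge i$, then $0\le x-a<\delta2^s$ for all $a$ in the cell and all $x$ in the depot of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(i+1,k')$ be the parent. For $i=0$, the depot of $S$ lies in the parent's cell. For $i\ge1$, we have $k\le2k'+1$, so $(k+3)w_i\le(k'+2)w_{i+1}$. In both cases, it lies to the left of the parent's depot. Moreover, $(k'+3)w_{i+1}\le kw_i+3w_{i+1}$, which proves~(a). The ranges of two stations of the same color start at least $3w_{i+1}$ nodes apart, which proves~(b). In~(c), we have $x=a$ if $i=0$, and $0\le x-a<3w_i\le\delta2^s$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feas}]
Depots of the same level are disjoint, and different positive levels use different residues modulo $2L$. Hence, a node belongs to two banks of level $0$ and at most one other bank. It stores at most $3\beta$ packets.

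On an express diagonal, a node adds packets only while the link carries fewer than $\gamma$. On a transfer diagonal, a node serves at most one station $S$ by Lemma~\ref{lem:geo}(b). Step~4(a) respects the bound $\gamma$, and Steps~4(b) and~4(c) never forward more packets than arrive. By Lemma~\ref{lem:geo}(a), the packets released by $S$ reach the open bank of its parent. None of them passes the last node of this bank, so none leaves the range of $S$. Thus, every link carries at most $\gamma$ packets.

By Step~3, a committed packet is forwarded in every step until it is delivered. A packet $p$ of level $i$ enters only stations of level at most $i$ that are responsible for it. It is dropped or committed in one of their depots, at a node $x$ with $x-a_p<\delta2^{s(p)}\le\delta\ell_p$ by Lemma~\ref{lem:geo}(c). This proves $\delta$-commitment. It also shows that every depot entered by $p$ lies to the left of $b_p$, and thus within the line.
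\end{proof}

\section{Competitiveness: committing to sufficiently many packets}\label{sec:comp}

\subsection{A class of online algorithms}

A \emph{batch} $Q=(S,j)$ consists of a station $S$ and a period $j$ of its level $i$. If $S$ has a parent $S'$, then the \emph{parent} of $Q$ is $(S',j')$, where $j'$ is the period of level $i+1$ that contains period $j+1$ of level $i$. This is well defined because $h_i$ divides $h_{i+1}$. We consider algorithms in which every batch is \emph{offered} a set of packets, \emph{keeps} some of them, and discards the others, subject to the following properties.
\begin{enumerate}
\item[(P1)] A batch of level $0$ is offered the packets injected at its node during its period. A batch of level $i\ge1$ is offered the packets of level at least $i$ that are kept by its children.
\item[(P2)] If a batch of level $i$ discards a packet $p$, then it keeps exactly $q_i$ packets, all of class at most $s(p)$.
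\item[(P3)] Suppose that a batch $(S,j)$ of level $i$ keeps a packet $p$ of level $i$ that is not delivered. Then there are a node $x$ in the depot of $S$ and at least $F_i$ delivered packets $p'$ of class $s(p)$ with $a_{p'}\le x\le b_{p'}$, each of which is kept by a batch of level $i$ and period $j$.
\end{enumerate}
Property~(P2) provides the threshold, and (P3) says that a packet is blocked only by packets of its own class. By~(P1), a packet is offered to at most one batch per level.

We need only one property of the optimal solution. For $\kappa\ge1$, call a set $O$ of injected packets \emph{$\kappa$-sparse} if the following holds for every interval $I$ of nodes and every interval $Y$ of diagonals: at most $\kappa(\beta|I|+\gamma|Y|)$ packets of $O$ are injected in $I\times Y$ and have their destination to the right of $I$.

\begin{fact}\label{fact:cut}
At most $B|I|+c|Y|$ packets of $\opt$ are injected in $I\times Y$ and have their destination to the right of $I$.
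\end{fact}

Indeed, each such packet has to leave $I\times Y$. It is either stored by a node of $I$ on the last diagonal of $Y$, or forwarded by the last node of $I$ on a diagonal of $Y$.

\begin{theorem}\label{thm:charge}
Let $A$ be the set of packets delivered by an algorithm that satisfies (P1) to (P3). Every $\kappa$-sparse set $O$ satisfies $|O|\le285\,\kappa\,L\,|A|/\sqrt\delta$.
\end{theorem}

\subsubsection*{Key lemma on discarded packets}

Fix $O$, and define the \emph{target number} $M=\lceil80\kappa L/\sqrt\delta\rceil$. For a batch $Q$ of level $i$ and period $j$, let $Y_{i,j}=[(j-2)h_i,(j+1)h_i)$. We charge the packets of $O$ to packets that survive all their stations.

\begin{lemma}\label{lem:key}
Every $o\in O$ can be assigned a packet $\varphi(o)$ that is kept by a batch $Q$ of the same level as $\varphi(o)$, such that
\begin{enumerate}
\item[(a)] $s(\varphi(o))\le s(o)$,
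\item[(b)] $o$ is injected in the cell of $Q$ on a diagonal in $Y_{i,j}$, where $i$ and $j$ are the level and the period of $Q$, and
\item[(c)] no packet is assigned to more than $M$ elements of $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
We process the batches by increasing level. Each batch $Q$ receives a set $O_Q\subseteq O$ together with a map $\psi$ from $O_Q$ to the packets offered to $Q$. We maintain that $\psi$ satisfies (a) and (c) and that the elements of $O_Q$ satisfy~(b). For level $0$, let $O_Q$ be the set of packets of $O$ that are offered to $Q$, and let $\psi$ be the identity.

Consider a batch $Q$ of level $i$ and period $j$. We first claim that every $o\in O_Q$ has its destination to the right of the cell of $Q$. This is clear for $i=0$. For $i\ge1$, the packet $\psi(o)$ has level at least $i$ by~(P1). By~(a), so has $o$, and hence $\ell_o\ge3w_i$. Now sparsity, (b), and~\eqref{eq:theta} give
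\begin{equation}\label{eq:load}
|O_Q|\le\kappa(\beta w_i+3\gamma h_i)\le\kappa L\mu_i(2\beta+39\gamma\theta)\le\frac{80\kappa L}{\sqrt\delta}\,q_i\le Mq_i .
\end{equation}

Next, we change $\psi$ so that it maps only to kept packets. If $Q$ discards nothing, there is nothing to do. Otherwise, $Q$ keeps exactly $q_i$ packets by~(P2). Let the threshold $u$ be the largest class among them. If $\psi(o)$ is discarded, then $s(o)\ge s(\psi(o))\ge u$, so $o$ may be mapped to \emph{any} kept packet without violating~(a). We remap these elements one by one, each to a kept packet that has fewer than $M$ preimages. By~\eqref{eq:load}, such a packet always exists.

If now $\psi(o)$ has level $i$, we set $\varphi(o)=\psi(o)$. Otherwise, $\psi(o)$ is offered to the parent $Q'$ of $Q$ by~(P1), and we pass $o$ on to $O_{Q'}$ with the same image. Distinct children of $Q'$ keep disjoint sets of packets, so (a) and (c) hold for $Q'$.

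It remains to check~(b) for $Q'$. Its cell contains that of $Q$. Let $j'$ be its period. If $i=0$, then $h_1=h_0$, and $o$ is injected in period $j=j'-1$, which lies in $Y_{1,j'}$. If $i\ge1$, then $h_{i+1}=2h_i$ and $j\in\{2j'-1,2j'\}$. Therefore,
\[
Y_{i,j}\subseteq[(2j'-3)h_i,(2j'+1)h_i)\subseteq Y_{i+1,j'} .
\]
As all levels are smaller than $L$, every $o\in O$ is eventually assigned.
\end{proof}

\subsubsection*{Bounding the number of blocked packets}

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
By Lemma~\ref{lem:key}(c), at most $M|A|\le81\kappa L|A|/\sqrt\delta$ elements $o\in O$ satisfy $\varphi(o)\in A$. We give each remaining element $o$ a \emph{type} $(s,j,G)$. Here, $s$ is the class of $\varphi(o)$, $j$ is the period of the batch of level $i=\lambda(s)$ that keeps $\varphi(o)$, and $G$ is the interval of the form $[r2^s,(r+1)2^s)$, $r\in\mathbb Z$, that contains $a_o$.

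An element of type $(s,j,G)$ has length at least $2^s$ by Lemma~\ref{lem:key}(a), so its destination is to the right of $G$. It is injected on a diagonal in $Y_{i,j}$ by Lemma~\ref{lem:key}(b). Inequalities~\eqref{eq:level} and~\eqref{eq:theta} imply $\beta2^s\le12L\mu_i\beta/\delta\le12LF_i/\sqrt\delta$. By sparsity, the number of elements of this type is therefore at most
\begin{equation}\label{eq:type}
\kappa(\beta2^s+3\gamma h_i)\le\kappa\Big(\frac{12L}{\sqrt\delta}+39L\Big)F_i\le\frac{51\kappa L}{\sqrt\delta}\,F_i .
\end{equation}

For every type that occurs, choose one element $o$ of this type and apply (P3) to $\varphi(o)$. We obtain a node $x$ and at least $F_i$ delivered packets, which we call the \emph{witnesses} of the type. By Lemma~\ref{lem:geo}(c), we have $0\le x-a_o<2^s$. Thus, $x$ lies in $G$ or in the next interval of the same form.

A delivered packet $p'$ is a witness of at most four types. Indeed, $p'$ determines $s$ and $j$. The interval $[a_{p'},b_{p'}]$ contains $x$ and has at most $2^{s+1}$ nodes, so it meets at most three intervals of the form $[r2^s,(r+1)2^s)$. This leaves at most four choices for $G$.

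By~\eqref{eq:type}, each type has at most $51\kappa L/\sqrt\delta$ elements per witness. Hence, at most $204\kappa L|A|/\sqrt\delta$ elements of $O$ have a type. Adding the two bounds proves the theorem.
\end{proof}

\subsection{The station algorithm belongs to the class}

We say that a packet is offered to $(S,j)$ if it reaches the open bank of $S$ in period $j$. It is kept if it is in this bank at the end of the period, where each node of the bank is inspected after the last diagonal of the period.

\begin{lemma}\label{lem:props}
The station algorithm satisfies (P1) to (P3).
\end{lemma}

\begin{proof}
By Step~5, every bank is empty when it opens.

(P1) For level $0$, this is Step~2. Now consider a batch $(S,j)$ of level $i$. It keeps at most $q_i$ packets. In period $j+1$, there are $\theta\mu_i$ diagonals with the transfer color of $S$. Each of them removes $\gamma$ packets of level greater than $i$ from the bank, or all that remain. Since $\gamma\theta\mu_i\ge q_i$, all such packets leave, and they reach the open bank of the parent on the diagonal on which they leave.

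(P2) Within a period, a packet moves through the open bank from left to right, and it is discarded only by the last node. Thus, a discarded packet $p$ has been turned away or evicted by every node of the bank. At that moment, the node in question had filled all its slots in the bank with packets of class at most $s(p)$. This remains true for the rest of the period, as the node always keeps the packets of smallest class.

(P3) Let $p$ be as in~(P3). By Theorem~\ref{thm:feas}, it is not committed. Hence, it stays at some node $x$ of the closed bank throughout period $j+1$. By Step~3, node $x$ forwards $\gamma$ committed packets of class $s(p)$ on each of the $\theta\mu_i$ express diagonals of this class in the period. These $F_i$ packets are distinct because a committed packet never changes its diagonal. They are all delivered. They boarded in period $j+1$ from closed banks of level $i$, so they were kept by batches of level $i$ and period $j$.
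\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=\lfloor B/3\rfloor$ and $\gamma=\min\{c,\beta\}$. By Theorem~\ref{thm:feas}, the algorithm is feasible and satisfies $\delta$-commitment. Since $B\ge3$, we have $B\le5\beta$. With $\kappa=5\max\{1,c/B\}$, we also have $c\le\kappa\gamma$. Hence, $\opt$ is $\kappa$-sparse by Fact~\ref{fact:cut}. Lemma~\ref{lem:props} and Theorem~\ref{thm:charge} bound the competitive ratio by $285\kappa\lceil\log_2n\rceil/\sqrt\delta$.
\end{proof}

\section{Routing with wide links or small buffers}\label{sec:all}

It remains to treat the cases in which $c$ is much larger than $B$ or $B\le2$. In both, we run the station algorithm with $\delta=1$ and the same $L$ on a virtual line.

\subsection{The algorithm on segments}\label{sec:seg}

For an integer $g$, virtual node $v$ is the \emph{segment} $[gv,g(v+1))$ of the real line. A packet is \emph{near} if its destination lies in the segment of its source or in the next one, and \emph{far} otherwise. A far packet with source in segment $v-1$ and destination in segment $v'\ge v+1$ is treated as a virtual packet from $v$ to $v'$. Its class and level refer to the length $v'-v$.

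Each segment reserves three groups of $\beta$ buffer slots, one for each bank of the virtual node. A bank is then a left-to-right sequence of real nodes, each with a fixed number of slots. The last segment may be incomplete, but it only serves as a destination. Steps~3 to~5 for one virtual diagonal are carried out along one real diagonal. Each real node applies the rules to its own slots, and a committed packet continues to its real destination.

The proofs of Theorem~\ref{thm:feas} and Lemma~\ref{lem:props} apply to this process, as they do not need the nodes of a bank to have equally many slots. There is one new effect: a committed packet may block other packets in its destination segment. This is covered by the inequality $x\le b_{p'}$ in~(P3).

We still have to replace Step~2, since packets must first be brought to their virtual source. Packets that reach an open bank of level $0$ pass through it as in Step~4(b). We allow the following loss on the way.
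\begin{enumerate}
\item[(I)] A virtual packet $p$ is dropped before it reaches its open bank of level $0$ only if $\beta$ packets of class at most $s(p)$ reach this bank in the same period.
\end{enumerate}
We count such a packet $p$ as offered to and discarded by its batch. Then (P2) still holds. Either the bank keeps these $\beta=q_0$ packets, or it discards one of them and thus keeps $q_0$ packets of no larger class. Hence, Theorem~\ref{thm:charge} applies to the virtual instance whenever (I) holds.

\subsection{Wide links}

\begin{lemma}\label{lem:wide}
If $c\ge24B$, there is a deterministic silent $O(\log n)$-competitive algorithm.
\end{lemma}

\begin{proof}
Let $g=\lfloor c/(4B)\rfloor\ge6$ and $\beta=\gamma=\lfloor gB/3\rfloor$. Then $c/5\le gB\le c/4$ and $gB\le5\beta$. Virtual and real diagonals coincide.

\emph{Far packets.} On each diagonal, the far packets injected in segment $v-1$ are forwarded at once. Whenever more than $\beta$ of them meet at a node of this segment, the node forwards $\beta$ of smallest class and drops the rest. The survivors continue into the open bank of level $0$ in segment $v$. This satisfies~(I).

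A link carries at most $\beta$ packets collected in its own segment, at most $\beta$ packets moving through the open bank of level $0$, and at most $\gamma$ packets for Steps~3 and~4. The total is at most $gB\le c/4$. A node can tell these packets apart by the segment and the period in which they were injected.

An interval $I$ of virtual nodes corresponds to $g|I|$ consecutive real sources. A virtual destination to the right of $I$ corresponds to a real destination to the right of these sources. By Fact~\ref{fact:cut}, the far packets of $\opt$ form a $25$-sparse virtual set. By Theorem~\ref{thm:charge}, their number is $O(L)$ times our throughput.

\emph{Near packets.} These have length less than $2g$, and we classify them by their real length. There are at most $L'=\min\{L,2g\}\le c/2$ classes. Each class receives a share of $\gamma'=\lfloor c/(2L')\rfloor\ge c/(4L)$ of every link, which uses at most $c/2$ in total. Near packets in transit are always forwarded. A newly injected near packet is forwarded if its class has room on the link, and dropped otherwise.

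Fix a class $s$, a diagonal $y$, and an interval $G=[r2^s,(r+1)2^s)$. By Fact~\ref{fact:cut}, at most $B2^s+c\le2c$ near packets of class $s$ in $\opt$ are injected in $G\times\{y\}$. If we drop one of them, then $\gamma'$ delivered near packets of class $s$ leave a node of $G$ on diagonal $y$. Each delivered packet is counted for at most three triples $(s,y,G)$. Thus, the number of near packets of $\opt$ that we drop is at most $6c/\gamma'\le24L$ times our throughput.
\end{proof}

\subsection{Small buffers}

\begin{lemma}\label{lem:small}
If $B\le2$ and $c<48$, there is a silent $O(\log n)$-competitive algorithm. It is deterministic for $B=2$ and uses one shared random bit for $B=1$.
\end{lemma}

\begin{proof}
Let $g=6$ and $\beta=\gamma=1$. If $B=2$, every node uses one slot as an \emph{inbox}, and three of the other slots in each segment hold the banks. If $B=1$, we draw a uniform bit $\sigma$. The nodes of parity $\sigma$ are inboxes. The other three nodes of each segment hold the banks and drop all packets injected at them. Let $O$ be the set of packets of $\opt$ that are injected at nodes with an inbox. In both cases, $\mathbb E|O|\ge|\opt|/2$.

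Virtual diagonal $y$ corresponds to the real diagonals $13y,\dots,13y+12$. Steps~3 to~5 are carried out on the last of them. The \emph{window} $W(x,y)$ of node $x$ consists of the $13$ diagonals ending with $13y+(x\bmod12)$. During a window, the inbox of $x$ retains one packet with nearest destination among those injected at $x$ in this window. On the last diagonal of the window, this packet leaves and travels without stopping. If it is near, it is delivered. If it is far, it enters the open bank of level $0$ in the next segment. In either case, it uses only links leaving the nodes $x,\dots,x+10$. Hence, no two such packets share a link in the same step.

A window in which a near packet is selected contains at most $B+13c=O(1)$ packets of $O$ by Fact~\ref{fact:cut}. We charge them to the selected packet. In every other window $W(x,y)$, all injected packets are far, and we regard them as virtual packets injected on virtual diagonal $y$. The selected packet has the smallest class among them, so (I) holds.

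Virtual intervals $I$ and $Y$ correspond to $6|I|$ real sources and at most $13|Y|+11\le24|Y|$ consecutive real diagonals. By Fact~\ref{fact:cut}, the virtual packets of $O$ form a $\kappa$-sparse set with $\kappa=24\cdot48$. Theorem~\ref{thm:charge} shows that, for each value of $\sigma$, the size of $O$ is $O(L)$ times our throughput. Taking expectations proves the lemma.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $c\ge24B$, we use Lemma~\ref{lem:wide}. If $c<24B$ and $B\ge3$, we use Theorem~\ref{thm:main} with $\delta=1$. In the remaining case, $B\le2$ and $c<48$, and Lemma~\ref{lem:small} applies.
\end{proof}

\section{Conclusion}

We have shown that logarithmically competitive packet routing on the line requires neither a central controller nor control messages. For $B\ge\max\{3,c\}$, the same holds if the fate of each packet must be decided within a constant fraction of its route.

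We do not prove that $O(\log n)$ is the best ratio for silent algorithms, or that the factor $1/\sqrt\delta$ in Theorem~\ref{thm:main} is necessary. Our calendar also relies on a common step counter, which nearest-to-go does not need. It would be interesting to know whether a logarithmic ratio is possible without it, and whether the random bit can be avoided for $B=c=1$. Finally, one may ask whether stations can replace centralized path packing in grids of higher dimension.

\end{document}
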